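\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof that phi = beta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In their study of the eigenvalues of random graph lifts, Linial and Puder \cite{LP10} attached two numbers to every formal word $w$. The first, $\phi(w)$, is read off the expected number of fixed points of $w$ evaluated at random permutations. The second, $\beta(w)$, is defined through quotients of a path labeled by $w$. Lui and Puder \cite{LuP09} proved that $\phi(w)=2$ iff $\beta(w)=2$. The equality $\phi=\beta$ was later obtained in \cite{Pud14,PP15} by means of free factors, algebraic extensions and M\"obius inversions.

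We give a short proof of the theorem of Lui and Puder, directly from the definitions. It needs no combinatorics of words and no theory of free groups. Since it never uses the value $2$, it proves the whole equality $\phi=\beta$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph with directed edges, and let $[n]=\{1,\ldots,n\}$. To form a \emph{random $n$-lift} of $G$, choose independent uniform permutations $\sigma_e\in S_n$, one for each edge $e$. The lift has vertex set $V(G)\times[n]$, and each edge $e\colon u\to v$ gives rise to the $n$ edges $(u,i)\to(v,\sigma_e(i))$. The Trace Method bounds the eigenvalues of the lift by counting its closed paths \cite{BS87,Fri03,LP10}. A closed path in $G$ spells a word in the edges, and its closed lifts correspond to the fixed points of the same word in the $\sigma_e$. This leads to the following problem.

Let $w$ be a word, not necessarily reduced, in the letters $g_1^{\pm1},\ldots,g_k^{\pm1}$. Let $X_w^{(n)}$ count the fixed points of $w(\sigma_1,\ldots,\sigma_k)$, where the $\sigma_j\in S_n$ are independent and uniform, and are multiplied from left to right. By work of Nica \cite{Nic94}, for large $n$ there is an expansion
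\[
\frac{\E(X_w^{(n)})-1}{n}=\sum_{i=0}^{\infty}\frac{a_i(w)}{n^i}
\]
(we derive it again in Section \ref{sbs:lifts}). Define $\phi(w)$ to be the least $i$ with $a_i(w)\neq0$, or $\infty$ if there is none. The problem is to determine $\phi(w)$.

Linial and Puder \cite{LP10} conjectured that $\phi(w)$ equals a combinatorial parameter $\beta(w)$. They associate with $w$ a finite set $\Q_w$ of graphs, each of type A or type B, and $\beta(w)$ is the least characteristic of a type-B graph (see Section \ref{sbs:beta}). They settled the values $0$ and $1$, and Lui and Puder \cite{LuP09} settled the value $2$. Puder \cite{Pud14} reproved and extended this result by means of free factors, and identified $\beta$ with the primitivity rank. Given this identification, the full conjecture follows from a theorem of Puder and Parzanchevski \cite[Theorem 1.8]{PP15}. Thus the next statement is known, and our contribution is its proof.

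\begin{theorem}\label{thm:main}
Every word $w$ satisfies $\phi(w)=\beta(w)$. In particular,
\[
\phi(w)=2\iff\beta(w)=2 .
\]
If $\beta=\beta(w)$ is finite, then $a_\beta(w)$ is the number of type-B graphs of characteristic $\beta$ in $\Q_w$.
\end{theorem}

The leading coefficient is therefore positive. This gives the following corollary, which contains the bound $\E(X_w^{(n)})\geq 1-O(n^{-2})$ of \cite{LuP09}.

\begin{corollary}\label{cor:main}
For every word $w$ and all large enough $n$, $\E(X_w^{(n)})\geq1$.
\end{corollary}

Let us compare the proof with the earlier ones. The route of \cite{LP10,LuP09} to the value $2$ first establishes invariance properties of $\beta$ and the cases $0$ and $1$, so that $w$ may be assumed cyclically reduced and not a power. It then builds an auxiliary graph of pairs of vertices, shows that this graph is a forest, and matches its components with the type-A graphs of characteristic $2$. The hard step is the injectivity of the matching. It is proved by a recursive factorization of $w$ in \cite{LuP09}, and more briefly through bases of free groups in \cite{Pud14}.

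We use none of these steps, and we never count the type-A graphs. We regard their total contribution as a function of the base graph being lifted, which ranges over $\Q_w$. When the base graph itself has type A, this contribution is exactly $1$. Its coefficient of $n^{-t}$ is a polynomial of degree at most $t$ in the identifications that define the base graph. Finally, a polynomial of degree less than $\beta(w)$ is determined by its values on the type-A graphs.

The closest earlier argument is that of \cite{PP15}. From it we take the idea of varying the base graph, formula \eqref{eq:N} below, and the principle that each factor $1/n$ pays for one identification. Folds and products of graphs come from Stallings \cite{Sta83}. The simplification lies in Lemma \ref{lem:typeA}(b) and Lemma \ref{lem:interpolation}. Their direct proofs replace the free factor criterion of \cite{Pud14}, as well as the algebraic extensions and the three M\"obius inversions of \cite{PP15}.

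Section \ref{sec:review} contains the definitions and two basic counts, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. No result is used without proof.

\section{Background on \texorpdfstring{$\beta$}{beta} and on \texorpdfstring{$\phi$}{phi}}\label{sec:review}

Fix a word $w$ of length $m$. We assume $m\geq1$, since for the empty word $\phi=\beta=0$ and $a_0=1$ directly from the definitions.

\subsection{Quotient Graphs and the Definition of \texorpdfstring{$\beta$}{beta}}\label{sbs:beta}

Let $T_w$ be the path with vertices $s_0,\ldots,s_m$ that spells $w$. If the $i$-th letter of $w$ is $g_j^{\pm1}$, then the $i$-th edge has label $j$, and it points from $s_{i-1}$ to $s_i$ or backwards according to the sign.

A \emph{quotient} $Y$ of $T_w$ is given by an equivalence relation $\equiv$ on the vertices and another on the edges, where equivalent edges have the same label, equivalent origins and equivalent termini. Thus $Y$ is a labeled graph, and $T_w$ maps to a path that covers it, called the \emph{trail}. The \emph{characteristic} of $Y$ is $\chi(Y)=|E(Y)|-|V(Y)|+1$.

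A labeled graph is \emph{folded} if distinct edges with the same label have distinct origins and distinct termini. A folded quotient is determined by its partition of the vertices: it identifies two edges exactly when they have the same label and equivalent origins. For folded quotients we write $\D\leq\G$ if $\G$ makes every identification that $\D$ makes. A set $S$ of pairs $\{s_i,s_j\}$ \emph{generates} $\gen{S}$, the finest folded quotient that identifies each of these pairs. So $\gen S\leq\G$ iff $\G$ identifies every pair in $S$.

\begin{definition}[\cite{LP10}]
Let $\Q_w$ be the set of folded quotients of $T_w$ in which $s_0\equiv s_m$. A graph in $\Q_w$ has \textbf{type A} if $\{s_0,s_m\}$ belongs to one of its generating sets of minimum size, and \textbf{type B} otherwise. The number $\beta(w)$ is the least characteristic of a type-B graph in $\Q_w$, or $\infty$ if there is no such graph.
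\end{definition}

\subsection{Pinches and Folds}

We build quotients by two kinds of moves.
\begin{itemize}
\item A \emph{pinch} identifies two distinct vertices, and no edges. It raises $\chi$ by one.
\item A \emph{fold} identifies two distinct edges with the same label and a common origin (or a common terminus), together with their other endpoints. It is \emph{essential} if these other endpoints were distinct. An essential fold preserves $\chi$, and any other fold lowers it by one.
\end{itemize}
Let $C_w$ be the cycle obtained from $T_w$ by pinching $s_0$ and $s_m$. Part (a) of the next lemma is \cite[Lemma 6]{LP10}, and the classification of steps in its proof goes back to \cite{BS87}.

\begin{lemma}\label{lem:moves}
Let $\G\in\Q_w$.
\begin{enumerate}
\item[(a)] The minimum size of a generating set of $\G$ is $\chi(\G)$.
\item[(b)] $\G$ has type A iff it is obtained from $C_w$ by pinches and essential folds.
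\end{enumerate}
\end{lemma}

\begin{proof}
The identification made by a fold is forced in every folded quotient that makes the previous identifications. So if a sequence of moves leads from $T_w$ to a folded graph, this graph is generated by the pinched pairs (represent each pinched vertex by any $s_i$ in it).

(a) If $S$ generates $\G$, we therefore reach $\G$ by pinching the pairs of $S$ in any order, skipping those already identified, and then folding as long as possible. Hence $\chi(\G)\leq|S|$, and in case of equality all the folds are essential.

To attain equality, follow the trail in $\G$. Exactly $|E(\G)|$ steps cross a new edge, and $|V(\G)|-1$ of them reach a new vertex. Each of the other $\chi(\G)$ ends at some $s_j$ with $s_j\equiv s_i$ for some $i<j$. Put one such pair in $S$ for each of these steps. Then $\gen S\leq\G$, and by induction on $j$ the two graphs induce the same partition on $s_0,\ldots,s_j$. Indeed, if step $j$ reaches an old vertex of $\G$, this identification is supplied by $S$ when the edge is new, and is forced by a fold when the edge is old. So $\gen S=\G$.

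(b) If $\G$ has type A, apply the procedure in (a) to a generating set of size $\chi(\G)$ containing $\{s_0,s_m\}$, and pinch this pair first. Conversely, a sequence of pinches and essential folds $T_w\to C_w\to\cdots\to\G$ has exactly $\chi(\G)$ pinches. They give a generating set of minimum size containing $\{s_0,s_m\}$.
\end{proof}

\subsection{Counting Closed Lifts}\label{sbs:lifts}

Let $Y$ be a quotient in which $s_0\equiv s_m$. Its trail has $n$ lifts to a random $n$-lift of $Y$, and we let $F(Y)$ be the expected number of closed ones. Equivalently, $F(Y)$ is the expected number of fixed points of the product of the $\sigma_e^{\pm1}$ along the trail. Distinct edges receive independent permutations even if their labels agree. For the one-vertex graph $\Omega\in\Q_w$ we have
\[
F(\Omega)=\E(X_w^{(n)}).
\]

Now let $\G\in\Q_w$. Every $n$-lift of $\G$ is folded, so a closed lift of the trail traces out a graph $\D\in\Q_w$ with $\D\leq\G$. Let $N_\D(\G)$ be the expected number of lifts of the trail that trace out $\D$. Then
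\begin{equation}\label{eq:F}
F(\G)=\sum_{\D\in\Q_w}N_\D(\G).
\end{equation}

Order the vertices of $\D$, and its edges, once and for all. For $\G\geq\D$, let $p_v$ be the number of vertices of $\D$ that precede the vertex $v$ and have the same image in $\G$. Define $q_e$ likewise for an edge $e$. Then for $n\geq m$,
\begin{equation}\label{eq:N}
N_\D(\G)=\one[\D\leq\G]\cdot n^{1-\chi(\D)}\,
\frac{\prod_{v\in V(\D)}(1-p_v/n)}{\prod_{e\in E(\D)}(1-q_e/n)} .
\end{equation}
Indeed, there are $\prod_v(n-p_v)$ ways to place the vertices of $\D$ at distinct points of $V(\G)\times[n]$, each above its image. The edges of $\D$ above a given edge of $\G$ have distinct origins and distinct termini, so they prescribe distinct values of its permutation at distinct points. Hence all the edges of $\D$ are present with probability $\prod_e(n-q_e)^{-1}$. The product of these two numbers is \eqref{eq:N}.

\section{Proof of the Main Theorem}\label{sec:proof}

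Write $\beta=\beta(w)$, and let $\mathcal A\subseteq\Q_w$ be the set of type-A graphs. If $\beta=\infty$, then $\Omega\in\mathcal A$, and Lemma \ref{lem:typeA}(a) below gives $\E(X_w^{(n)})=1$ for all $n$, as required. For finite $\beta$ the theorem reduces to the following statement.

\begin{lemma}\label{lem:balance}
If $\beta<\infty$, then for every $\G\in\Q_w$,
\[
\sum_{\D\in\mathcal A}N_\D(\G)=1+O(n^{-\beta}).
\]
\end{lemma}

To see the reduction, take $\G=\Omega$ in \eqref{eq:F}. By \eqref{eq:N}, a type-B graph $\D$ contributes $n^{1-\chi(\D)}(1+O(1/n))$. Therefore
\[
\E(X_w^{(n)})=1+b\,n^{1-\beta}+O(n^{-\beta}),
\]
where $b\geq1$ is the number of type-B graphs of characteristic $\beta$. This says that $\phi(w)=\beta$ and $a_\beta(w)=b$.

\subsection{Base Graphs of Type A}

The next lemma is a graph version of two standard facts about a member of a basis of a free group: it yields a uniform permutation, and it belongs to a basis of every subgroup containing it.

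\begin{lemma}\label{lem:typeA}
Let $\G\in\mathcal A$. Then
\begin{enumerate}
\item[(a)] $F(\G)=1$ for every $n$;
\item[(b)] every $\D\in\Q_w$ with $\D\leq\G$ belongs to $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moves}(b), a sequence of pinches and essential folds leads from $C_w$ to $\G$. Let $Y\to Y'$ be one of these moves, and let $v\neq v'$ be the vertices it identifies. If it is a fold, we may assume that it identifies edges $e\colon u\to v$ and $e'\colon u\to v'$, the case of a common terminus being symmetric. We choose the names so that $v'\neq u$.

(a) The trail crosses each edge of $C_w$ once, so the product along it is uniform and $F(C_w)=1$. A pinch does not change this product. For a fold, renumber the vertices above $v'$ in the random lift of $Y$, giving $(v',\sigma_{e'}(i))$ the new name $(v',\sigma_e(i))$. The number of closed lifts of the trail is unchanged, and now $e$ and $e'$ both carry $\sigma_e$. The other permutations are at most multiplied, on one or both sides, by permutations depending only on $\sigma_e$ and $\sigma_{e'}$. So conditionally on these two they remain independent and uniform. These are the data of a random lift of $Y'$, and hence $F(Y')=F(Y)$.

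(b) Let $Y\wedge\D$ be the quotient that identifies two vertices, or two edges, of $T_w$ when both $Y$ and $\D$ do. Each of its vertices is a pair consisting of a vertex of $Y$ and a vertex of $\D$, and similarly for edges. We have $C_w\wedge\D=C_w$ and $\G\wedge\D=\D$. So by Lemma \ref{lem:moves}(b) it is enough to pass from $Y\wedge\D$ to $Y'\wedge\D$ by pinches and essential folds.

This passage identifies the vertices $(v,z)$ and $(v',z)$ whenever both exist. If $Y\to Y'$ is a pinch, it does nothing else. If $Y\to Y'$ is a fold, it also identifies the edges $(e,d)$ and $(e',d)$ whenever both exist. For $d\colon y\to z$, these two edges lead from $(u,y)$ to the distinct vertices $(v,z)$ and $(v',z)$, so identifying them is an essential fold. All such edges $d$ have the label of $e$, and $\D$ is folded, so their termini $z$ are distinct. These folds thus identify disjoint pairs of vertices, and remain essential when performed one after another. The remaining identifications of vertices are pinches.
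\end{proof}

\subsection{Interpolation from Type A}

For $0\leq i,j\leq m$, let $x_{ij}\colon\Q_w\to\{0,1\}$ be the function with $x_{ij}(\G)=1$ iff $s_i\equiv s_j$ in $\G$. Note that $x_{0m}$ is the constant $1$. A real function on $\Q_w$ has \emph{degree at most $t$} if it can be written as a polynomial of degree at most $t$ in the variables $x_{ij}$.

\begin{lemma}\label{lem:interpolation}
Let $0\leq t<\beta$. If a function $f$ of degree at most $t$ vanishes on $\mathcal A$, then it vanishes on all of $\Q_w$.
\end{lemma}

\begin{proof}
A monomial of degree at most $t$ is the function $\G\mapsto\one[\gen S\leq\G]$, where $S$ consists of $\{s_0,s_m\}$ and at most $t$ other pairs. Either $S$ is a generating set of $\gen S$ of minimum size, or $\chi(\gen S)<|S|\leq\beta$ by Lemma \ref{lem:moves}(a). In both cases $\gen S$ has type A. Hence there are constants $c_\D$ with
\[
f(\G)=\sum_{\D\in\mathcal A}c_\D\,\one[\D\leq\G].
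\]
If they are not all zero, take $\D$ minimal in the order $\leq$ with $c_\D\neq0$. Then $f(\D)=c_\D\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:balance}]
Fix $\D\in\mathcal A$, and read \eqref{eq:N} as a function of $\G$. Since $\D$ is generated by $\{s_0,s_m\}$ and $\chi(\D)-1$ other pairs, the factor $\one[\D\leq\G]\,n^{1-\chi(\D)}$ is a product of $\chi(\D)-1$ terms $x_{ij}/n$. Choose a representative $s_i$ in each vertex of $\D$. Two vertices of $\D$ have the same image in $\G\geq\D$ iff $\G$ identifies their representatives, so each $p_v$ is a fixed sum of variables. So is each $q_e$, because two edges have the same image iff their labels agree and their origins have the same image.

Thus $N_\D$ is a power series in the quantities $x_{ij}/n$, with coefficients that do not depend on $\G$ or $n$. Consequently, for large $n$,
\[
\sum_{\D\in\mathcal A}N_\D(\G)-1=\sum_{t=0}^{\infty}\frac{f_t(\G)}{n^t},
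\]
where $f_t$ has degree at most $t$. If $\G\in\mathcal A$, then the left side equals $F(\G)-1$ by \eqref{eq:F} and Lemma \ref{lem:typeA}(b), and this is $0$ by Lemma \ref{lem:typeA}(a). So every $f_t$ vanishes on $\mathcal A$. By Lemma \ref{lem:interpolation}, $f_t$ vanishes on all of $\Q_w$ for every $t<\beta$. This proves Lemma \ref{lem:balance}, and with it Theorem \ref{thm:main} and Corollary \ref{cor:main}.
\end{proof}

\begin{thebibliography}{LuP09}

\bibitem[BS87]{BS87}
A.~Broder and E.~Shamir, \emph{On the second eigenvalue of random regular graphs}, 28th Annual Symposium on Foundations of Computer Science, 1987, 286--294.

\bibitem[Fri03]{Fri03}
J.~Friedman, \emph{Relative expanders or weakly relatively Ramanujan graphs}, Duke Math. J. \textbf{118} (2003), 19--35.

\bibitem[LP10]{LP10}
N.~Linial and D.~Puder, \emph{Word maps and spectra of random graph lifts}, Random Structures Algorithms \textbf{37} (2010), 100--135.

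\bibitem[LuP09]{LuP09}
E.~Lui and D.~Puder, \emph{More on the phi = beta conjecture and eigenvalues of random graph lifts}, arXiv:0909.1231, 2009.

\bibitem[Nic94]{Nic94}
A.~Nica, \emph{On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms \textbf{5} (1994), 703--730.

\bibitem[PP15]{PP15}
D.~Puder and O.~Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. \textbf{28} (2015), 63--97.

\bibitem[Pud14]{Pud14}
D.~Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. \textbf{201} (2014), 25--73.

\bibitem[Sta83]{Sta83}
J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
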